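\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\core}{|_{\Ab(\X)}}

\begin{document}

\title[The homological Yoneda isomorphism is a Kronecker pairing]
{The homological Yoneda isomorphism\\ is a Kronecker pairing}
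\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the homological Yoneda lemma of Peschke and Van~der Linden. The isomorphism is written down as a Kronecker pairing, and its bijectivity is read off from its values on two cocycles. Compatibility with connecting morphisms becomes a one-line computation. Then we turn to semiabelian domains, where the original statement needs a stronger hypothesis: it holds for a sequentially right exact functor precisely when that functor preserves all cokernels.
\end{abstract}


\keywords{Yoneda's lemma, Kronecker pairing, derived functor, semiabelian category}

\subjclass[2020]{Primary 18G35; Secondary 18E10, 18E13, 18G10}

\maketitle

\section*{Introduction}

If $F$ is a set-valued functor, then an element $z$ of $FU$ acts on the morphisms out of $U$ by the rule
\[
f\longmapsto Ff(z).
\]
Yoneda's lemma says that each natural transformation $\Hom(U,-)\Rightarrow F$ arises in this way from exactly one $z$. Peschke and Van~der Linden found a version for chain complexes, which is the key result of their paper~\cite[Lemma~1.1]{PVdL}. It provides a natural isomorphism
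\[
\Nat(\HH^n\Hom_{\A}(C,-),T)\cong \HH_nTC
\]
whenever $\A$ is an abelian category, $C$ is a chain complex in $\A$, and $T\colon\A\to\Ab$ is right exact. When $C$ is a projective resolution, one recovers the description of left derived functors due to Yoneda~\cite{Yoneda} and Hilton--Rees~\cite{Hilton-Rees}.

Two proofs appear in~\cite{PVdL}. The first is a chain of seven identifications. It represents the functor of cocycles, presents cohomology as a cokernel in a functor category, and applies continuity of $\Nat$ and Yoneda's lemma. The outcome is the dual construction of homology, which is compared with the usual one by the snake lemma. To treat connecting morphisms, these too are constructed in dualisable form~\cite[Appendix~A]{PVdL}. The second proof, prompted by Janelidze and outlined in the passage `Added in proof', rests on a relative injectivity property of right exact functors, which has to be established first. Both belong to the circle of ideas around Auslander's coherent functors~\cite{Auslander}; see~\cite{Martsinkovsky} for a recent study of $\HH^n\Hom(C,-)$ from that point of view.

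Here we let a cycle $z$ act on cocycles $f$ by the rule $f\mapsto Tf(z)$, and we test this rule on two cocycles. One is the cokernel of $d_{n+1}$. It attaches to a natural transformation a chain, unique up to a boundary. The other is the differential $d_n$ itself. Being a coboundary, it forces that chain to be a cycle. This is the whole proof. It needs no exactness or injectivity in a functor category, no representability, no second construction of homology and no snake lemma. Moreover, the rule is defined on the level of chains, so that naturality and the compatibility with connecting morphisms come down to the functoriality of $T$.

The ingredients are old. For $T=1_{\Ab}$ the rule is the Kronecker pairing of algebraic topology, whose behaviour under connecting morphisms is classical~\cite[VII.1]{Dold}. The cokernel of $d_{n+1}$ also drives the first proof in~\cite{PVdL}, which is the closest precursor of ours. Evaluating a natural transformation on a universal class is Yoneda's idea, and it is the usual way to study transformations out of $\Ext$; compare~\cite[IV.10]{Hilton-Stammbach} and, recently, \cite[Section~3]{Bahlekeh-Salarian}. What we contribute is the observation that, once the pairing is taken as the starting point, nothing else is required.

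In~\cite[Lemma~4.2]{PVdL} the isomorphism is also asserted for sequentially right exact functors on a semiabelian category. In that generality it fails: see Example~\ref{exa:Rings}. We prove it for functors which preserve cokernels, and we show that this covers every case in which the assertion is true. The abelian results of~\cite{PVdL} are not affected, and are proved here in full.

\subsection*{Organisation of the Paper}
Section~\ref{sec:Abelian} contains the proof of the homological Yoneda lemma, followed by its consequences for long exact sequences and derived functors. Section~\ref{sec:Semiabelian} deals with semiabelian domains. In Section~\ref{sec:Sequential} we examine the hypothesis made there. Results in~\cite{PVdL} are quoted from, and numbered as in, the arXiv version.

\section{The Kronecker Pairing: Abelian Case}
\label{sec:Abelian}

In this section $\A$ is an abelian category and $T\colon\A\to\Ab$ is right exact, that is, additive and cokernel preserving. We define the comparison map, prove it bijective in Lemma~\ref{lem:Yoneda}, and treat connecting morphisms in Theorem~\ref{thm:Connecting}.

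\subsection{The Pairing}
\label{subsec:Pairing}
For $f\colon U\to M$ in $\A$ and $z\in TU$, the \defn{Kronecker pairing} is
\[
\pair{f}{z}:=Tf(z)\in TM.
\]
It is additive in each variable and, since $T$ is a functor,
\begin{equation}\label{eq:Rules}\tag{$\star$}
\pair{fu}{y}=\pair{f}{Tu(y)}
\qquad\text{and}\qquad
\pair{gf}{z}=Tg\pair{f}{z}.
\end{equation}
Let $C$ be a chain complex in $\A$, with differentials $d_n\colon C_n\to C_{n-1}$. The group $\HH^n\Hom_{\A}(C,M)$ consists of the cocycles, which are the $f\colon C_n\to M$ with $fd_{n+1}=0$, modulo the coboundaries $hd_n$. By the first identity in~\eqref{eq:Rules}, cocycles pair to zero with boundaries of $TC$, and coboundaries pair to zero with cycles. By the second, the pairing is natural in $M$. So we have a homomorphism
\[
\kappa\colon \HH_nTC\longrightarrow\Nat(\HH^n\Hom_{\A}(C,-),T),
\qquad
\kappa[z]\colon [f]\mapsto\pair{f}{z}.
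\]
It is natural in $C$ by the first identity, with $u$ a component of a chain map. It is natural in $T$ because $\theta_M\circ Tf=T'f\circ\theta_{C_n}$ for any $\theta\colon T\Rightarrow T'$.

\begin{lemma}[Homological Yoneda lemma]
\label{lem:Yoneda}
For every abelian category $\A$, every right exact $T\colon\A\to\Ab$, every chain complex $C$ in $\A$ and every $n\in\ZZ$, the map
\[
\kappa\colon \HH_nTC\longrightarrow\Nat(\HH^n\Hom_{\A}(C,-),T)
\]
is an isomorphism, natural in $C$ and in $T$.
\end{lemma}

\begin{proof}
Let $q\colon C_n\to Q$ be a cokernel of $d_{n+1}$. Then $q$ is a cocycle, and every cocycle factors through it. By right exactness, $Tq$ is surjective and its kernel consists of the boundaries in $TC_n$.

If $\kappa[z]=0$, then $Tq(z)=\pair{q}{z}=0$, so $z$ is a boundary. Thus $\kappa$ is injective.

Given a natural transformation $\tau$, choose $z\in TC_n$ with $Tq(z)=\tau[q]$. For any cocycle $f=gq$, naturality of $\tau$ gives
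\[
\tau[f]=Tg(\tau[q])=\pair{f}{z}.
\]
Take $f=d_n$, the coboundary of $1_{C_{n-1}}$. Then $Td_n(z)=\tau[d_n]=0$. So $z$ is a cycle, and $\tau=\kappa[z]$.
\end{proof}

\begin{remark}
The inverse of $\kappa$ sends $\tau$ to the class of any preimage of $\tau[q]$ under $Tq$. This is the isomorphism of~\cite[Lemma~1.1]{PVdL}. If $T$ takes values in the modules over a ring, then each $Tf$ is linear, and hence so is $\kappa$.
\end{remark}

\begin{remark}
We never used that the factorisation $f=gq$ is unique, so the argument survives where the functor of cocycles is not representable. For instance, let $T$ be a homological functor on a triangulated category, and complete $d_{n+1}$ to a distinguished triangle $(d_{n+1},q,r)$. Every cocycle factors through $q$, and the kernel of $Tq$ consists of the boundaries. Although $Tq$ need not be surjective, its image contains $\tau[q]$, because $Tr(\tau[q])=\tau[rq]=0$. The rest of the proof is unchanged.
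\end{remark}

Next we recover Theorems~1.3 and~1.4 of~\cite{PVdL}.

\begin{theorem}
\label{thm:Connecting}
Let $0\to A\xrightarrow{\alpha}B\xrightarrow{\beta}C\to 0$ be a short exact sequence of chain complexes in $\A$ which splits in each degree. Then the maps $\kappa$ form an isomorphism from the long exact sequence
\[
\cdots\to\HH_{n+1}TC\xrightarrow{\ \partial\ }\HH_nTA\to\HH_nTB\to\HH_nTC\to\cdots
\]
to the sequence obtained by applying $\Nat(\cdot,T)$ to
\[
\cdots\leftarrow\HH^{n+1}\Hom(C,-)\xleftarrow{\ \delta\ }\HH^n\Hom(A,-)\leftarrow\HH^n\Hom(B,-)\leftarrow\cdots .
\]
In particular, the sequence so obtained is exact. The isomorphism is natural in $T$ and in the given short exact sequence.
\end{theorem}

\begin{proof}
Because of the splittings, $T$ and $\Hom(\cdot,M)$ yield short exact sequences of complexes, so $\partial$ and $\delta$ are defined. By Lemma~\ref{lem:Yoneda}, all we have to check is $\kappa\partial=\delta^*\kappa$. Let $z\in TC_{n+1}$ be a cycle and $f\colon A_n\to M$ a cocycle, and write $d$ for the differential $B_{n+1}\to B_n$. By definition, $\partial[z]=[a]$ and $\delta[f]=[h]$, where
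\[
z=T\beta(b),\quad Td(b)=T\alpha(a)
\qquad\text{and}\qquad
f=g\alpha,\quad gd=h\beta
\]
for some $b\in TB_{n+1}$ and $g\colon B_n\to M$. Now~\eqref{eq:Rules} gives the required equality:
\[
\pair{h}{z}=\pair{h\beta}{b}=\pair{gd}{b}=\pair{g}{T\alpha(a)}=\pair{f}{a}.\qedhere
\]
\end{proof}

\begin{corollary}
If $\A$ has enough projectives then, for $X$ in $\A$ and $n\geq0$, the Kronecker pairing induces isomorphisms
\[
\LL_nT(X)\cong\Nat(\Ext^n(X,-),T).
\]
They are natural in $X$ and in $T$, and they commute with the connecting morphisms of any short exact sequence in $\A$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:Yoneda} to a projective resolution of $X$. By the horseshoe lemma \cite[2.2.8]{Weibel}, a short exact sequence in $\A$ lifts to a degreewise split short exact sequence of projective resolutions, to which Theorem~\ref{thm:Connecting} applies.
\end{proof}

\section{The Kronecker Pairing: Semiabelian Case}
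\label{sec:Semiabelian}

Now let $\X$ be a semiabelian category in the sense of~\cite{JMT}. We extend Lemma~\ref{lem:Yoneda} to those functors $T\colon\X\to\Ab$ which preserve cokernels. Every functor which preserves finite colimits is of this kind.

\subsection{Abelianisation}
\label{subsec:Background}
We use the following standard facts~\cite{Borceux-Bourn}. Every regular epimorphism in $\X$ is the cokernel of its kernel. The abelian group objects form a full reflective subcategory $\Ab(\X)$, the \defn{abelian core}. It is an abelian category, closed in $\X$ under subobjects and regular quotients, so its kernels, images and cokernels are computed as in $\X$. Given an object $X$, write
\[
p_1=(1\ \ 0),\quad p_2=(0\ \ 1),\quad \nabla=(1\ \ 1)\ \colon\ X+X\longrightarrow X.
\]
The morphism $X+X\to X\times X$ with components $p_1$ and $p_2$ is a regular epimorphism, and its pushout along $\nabla$ is the reflection unit $\eta_X\colon X\to\ab(X)$. In other words, if $k$ denotes the kernel of $X+X\to X\times X$, then $\eta_X$ is a cokernel of $\nabla k$.

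A functor $T\colon\X\to\Ab$ which preserves cokernels preserves the zero object, this being the cokernel of an identity. It also sends $M\to M\oplus N\to N$ in $\Ab(\X)$ to a split short exact sequence. Hence $T\core$ is additive, and so right exact.

\begin{lemma}
\label{lem:Unit}
If $T\colon\X\to\Ab$ preserves cokernels, then each $T\eta_X$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $w$ lie in the image of $Tk$, so that $Tp_1(w)=0$ and $Tp_2(w)=0$. As $p_2$ is a cokernel of the first inclusion $\iota_1\colon X\to X+X$, we have $w=T\iota_1(x)$ for some $x$. Then $x=Tp_1(w)=0$. Hence $Tk=0$, and $T\eta_X$ is a cokernel of the zero map $T\nabla\circ Tk$.
\end{proof}

As usual, we compute the (co)homology of a (co)simplicial abelian group from the alternating sums of its (co)faces. The result is naturally isomorphic to the Moore (co)homology~\cite[8.3.8]{Weibel}.

\begin{theorem}[Homological Yoneda lemma: semiabelian case]
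\label{thm:Semiabelian}
Suppose that $T\colon\X\to\Ab$ preserves cokernels. For every simplicial object $S$ in $\X$ and every $n\geq0$, the pairing $\pair{f}{z}=Tf(z)$ induces an isomorphism
\begin{equation}\label{eq:Semiabelian}\tag{$\dagger$}
\HH_nTS\cong\Nat\bigl(\HH^n\Hom_{\X}(S,-)\core,\,T\core\bigr),
\end{equation}
natural in $S$ and in $T$.
\end{theorem}

\begin{proof}
Let $C$ be the chain complex in $\Ab(\X)$ given by the alternating sums of the faces of $\ab(S)$. The unit $\eta$ induces natural isomorphisms of complexes
\[
\Hom_{\Ab(\X)}(C,-)\cong\Hom_{\X}(S,-)\core
\qquad\text{and}\qquad
TS\cong TC,
\]
the first by adjunction and the second by Lemma~\ref{lem:Unit}. They respect the pairings, since $\pair{f\eta}{z}=\pair{f}{T\eta(z)}$. Apply Lemma~\ref{lem:Yoneda} to $C$ and $T\core$.
\end{proof}

When $\X$ has enough projectives, one defines $\LL_nT(X)=\HH_nTP$ and $\Ext^n(X,M)=\HH^n\Hom_{\X}(P,M)$, where $M$ is in $\Ab(\X)$ and $P$ is a simplicial projective resolution of $X$. Taking $S=P$, we obtain:

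\begin{corollary}
If $\X$ has enough projectives and $T\colon\X\to\Ab$ preserves cokernels, then for $n\geq 0$
\[
\LL_nT(X)\cong\Nat\bigl(\Ext^n(X,-),T\core\bigr),
\]
naturally in $X$ and in $T$.\qed
\end{corollary}

\section{Sequential Right Exactness Versus Preservation of Cokernels}
\label{sec:Sequential}

Following~\cite[Definition~3.1]{PVdL}, call $T\colon\X\to\Ab$ \defn{sequentially right exact} if it preserves exact sequences of the form $U\to X\to Y\to 0$. This asks $T$ to preserve the cokernels of those morphisms whose image is a normal subobject. Lemma~4.2 and Theorem~4.3 of~\cite{PVdL} are stated under this weaker hypothesis, which is claimed in~\cite[Corollary~3.5]{PVdL} to be equivalent to the preservation of finite colimits. Here we show that it is too weak, and that Theorem~\ref{thm:Semiabelian} cannot be improved.

\begin{example}[Rings]
\label{exa:Rings}
Let $\X$ be the semiabelian variety of non-unitary rings, and let $T$ send a ring to its additive group. An exact sequence of rings is exact as a sequence of additive groups, so $T$ is sequentially right exact. The abelian objects are the rings with zero multiplication, and $T\core$ identifies $\Ab(\X)$ with~$\Ab$.

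Let $X=x\ZZ[x]$ be the free ring on one generator, and let $S$ be the constant simplicial object on $X$, which is a projective resolution of $X$. Then $\HH^0\Hom_{\X}(S,-)=\Hom_{\X}(X,-)\cong T$. So for $n=0$ the right hand side of~\eqref{eq:Semiabelian} is
\[
\Nat(1_{\Ab},1_{\Ab})\cong\ZZ,
\]
whereas the left hand side is $TX$, a free abelian group of infinite rank.

The step in~\cite{PVdL} which fails is Theorem~3.4, according to which sequentially right exact functors commute with abelianisation: here $T\eta_X$ has kernel $x^2\ZZ[x]$.
\end{example}

\begin{proposition}
For a sequentially right exact functor $T\colon\X\to\Ab$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $T$ preserves cokernels;
\item[(ii)] for each $n\geq 0$ there exists an isomorphism~\eqref{eq:Semiabelian}, natural in $S$;
\item[(iii)] $T\eta_X$ is an isomorphism for each $X$;
\item[(iv)] $T$ preserves finite colimits.
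\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:Semiabelian} shows that (i) implies (ii).

Assume (ii), take $n=0$, and view $\eta_X$ as a morphism of constant simplicial objects. On the left of~\eqref{eq:Semiabelian} it induces $T\eta_X$. On the right it induces an isomorphism, by adjunction. This gives (iii).

Assume (iii), so that $T\cong T\core\circ\ab$. The functor $\ab\colon\X\to\Ab(\X)$ is a left adjoint. The functor $T\core$ is a right exact functor between abelian categories, because exact sequences in $\Ab(\X)$ are exact in $\X$. So both preserve finite colimits, and (iv) follows.

Finally, (iv) implies (i), since a cokernel is a pushout along a morphism to the zero object.
\end{proof}

\end{document}
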